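\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\la}{\lessapprox}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title{{\bf The Sharp Threshold for Well-Posedness of Semi-Relativistic Hartree Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $i\partial_t u=\sqrt{-\Delta+m^2}\,u+F(u)$ on $\RR^3$, where $F(u)$ is a Hartree nonlinearity of Coulomb or Yukawa type. We prove local well-posedness, with unconditional uniqueness, in $H^s$ for all $s\geq 1/4$. The solutions are global in the defocusing case, and in the focusing case if the charge is below that of the ground state. For focusing $F(u)$ and every $0\leq s<1/4$, we construct arbitrarily small data in $H^s$ with two different solutions in $C^0([0,1];H^s)$, both of which are limits of finite energy solutions. Thus the boson star equation is well-posed in $H^s$ exactly when $s\geq1/4$.
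\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq-main}
i\partial_t u=\sqrt{-\Delta+m^2}\,u+\Big(\frac{\lambda e^{-\mu|x|}}{|x|}\ast|u|^2\Big)u,\qquad u(0,x)=u_0(x),\quad x\in\RR^3,
\end{equation}
with $m\geq0$, $\mu\geq 0$ and $\lambda\in\RR$. For $\lambda<0$ and $\mu=0$ it is the mean-field equation of a boson star \cite{ES}. The energy space is $H^{1/2}$, and the scaling-critical space is $L^2$. We ask how far below the energy space the Cauchy theory reaches.

Lenzmann \cite{L} showed that (\ref{eq-main}) is locally well-posed in $H^s$ for $s\geq1/2$. He also showed that the solutions are global if $\lambda\geq0$, or if $\lambda<0$ and $\|u_0\|_2<\|Q\|_2$ with $Q$ a ground state. For larger charge, blow-up can occur \cite{FL}. Cho and Ozawa \cite{CO} lowered the regularity in the local theory slightly. The best local result is due to Herr and Lenzmann \cite{HL}. For the Coulomb kernel they proved local well-posedness for $s>1/4$ (for $s>0$ in the radial case), with uniqueness in a Bourgain space. They also proved that a flow map in $H^s$, $s<1/4$, cannot be of class $C^3$. Small data scattering below $H^{1/2}$ is known for short-range kernels under radial symmetry or extra angular regularity \cite{HT,Ya}. To our knowledge, all global results for large data require $s\geq1/2$; see \cite{BFG} for a recent account.

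This leaves open the endpoint $s=1/4$, global existence for $s<1/2$, and the question whether for $0\leq s<1/4$ there is a flow that is merely continuous. We settle the first two questions for both signs of $\lambda$, and the third for $\lambda<0$. The global theorem of \cite{L} turns out to hold, with the same condition on the charge, for all $s\geq1/4$. For $s<1/4$ and $\lambda<0$, both uniqueness and continuous dependence fail.

The reason for the failure is as follows. A wave packet of charge $M$ and frequency $Ne_1$ travels at almost the speed of light. In the two transverse variables it obeys a nonrelativistic Hartree equation with inertial mass $N$. If $\lambda<0$, it can form a soliton of width $(NM)^{-1}$ and period $(NM^2)^{-1}$. For $s<1/4$ the period and the $H^s$-norm $M^{1/2}N^s$ can tend to zero together. Small data can therefore contain infinitely many solitons, which behave like Newtonian point particles. We arrange them in a chain in which each one deflects the next larger one. A choice between left and right, made at infinite frequency, then reaches finite frequencies in arbitrarily short time.

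We use several known ideas. The local theory rests on the Strichartz estimates for small frequency cubes of Klainerman and Tataru \cite{KT}; estimates of this type are also the basis of \cite{HL}. Uniqueness follows Yudovich's method \cite{Yu}, which is applied to the half-wave equation in \cite{KLR}. Global existence uses a variant of the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{I}. At $s=1/4$ this method loses two logarithms, and we recover them by selecting the frequency cutoff according to the datum. The geometry of our packets is that of the counterexample in \cite{HL}. We follow their motion by a modulated energy in the spirit of Bronski and Jerrard \cite{BJ}; see also \cite{FTY} for the point-particle limit of Hartree solitons. Cascades from high to low frequencies, of a different kind, produce non-uniqueness for the Navier--Stokes equations in \cite{CP,Hou}.

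The paper has the following parts.
\begin{itemize}
\item Section \ref{sec-main} states the results: local well-posedness (Theorem \ref{th-lwp}), global well-posedness (Theorem \ref{th-gwp}) and non-uniqueness (Theorem \ref{th-ill}).
\item Section \ref{sec-proofs} contains their proofs.
\item Appendix \ref{sec-app} supplies the linear estimate and the facts on planar ground states that we need.
\end{itemize}

\subsubsection*{Notation}
We put $D=-i\nabla$, $\omega(\xi)=\sqrt{|\xi|^2+m^2}$, $A=\omega(D)$, and
\[
W(x)=\frac{e^{-\mu|x|}}{|x|},\qquad \Gamma(x)=\frac1{|x|},\qquad F(u)=\lambda(W\ast|u|^2)u .
\]
The scalar product of $L^2$ is antilinear in its first argument. $L^pL^q$ stands for $L^p(I;L^q(\RR^3))$ on the time interval $I$ under discussion. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on fixed parameters, and $a\sim b$ if $a\lesssim b\lesssim a$.

The letters $L,\Lambda$ run through $1,2,4,\dots$ For $E\subset\RR^3$ let $P_E=\one_E(D)$. The projections onto $\{|\xi|\leq1\}$ and onto $\{\Lambda/2<|\xi|\leq\Lambda\}$, $\Lambda\geq2$, are denoted by $P_1$ and $P_\Lambda$. We set $u_\Lambda=P_\Lambda u$, $P_{\leq r}=\sum_{\Lambda\leq r}P_\Lambda$ and $P_{>r}=1-P_{\leq r}$.

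We shall often estimate
\[
\cR(f_1,f_2,f_3,f_4)=\iint\frac{|f_1f_2|(x)\,|f_3f_4|(y)}{|x-y|}\,dx\,dy .
\]
Let $[f]=\|\Gamma\ast|f|^2\|_\infty^{1/2}$, so that $[f]\lesssim\|f\|_{H^{1/2}}$ by Kato's inequality. For any ordering $i,j,k,l$ of the indices,
\begin{equation}\label{eq-R}
\cR\lesssim\prod_{\nu=1}^4\|f_\nu\|_{H^{1/4}},\qquad
\cR\leq\|f_i\|_2\|f_j\|_2[f_k][f_l],\qquad
\cR\lesssim\|f_i\|_2\|f_j\|_2\|f_k\|_2\|\nabla f_l\|_2 .
\end{equation}
The first bound follows from the Hardy--Littlewood--Sobolev (HLS) inequality and $H^{1/4}\subset L^{12/5}$, the second from the Cauchy--Schwarz inequality, and the third from Hardy's inequality. In particular $F$ is locally Lipschitz from $H^{1/4}$ to $H^{-1/4}$ and from $L^2$ to $H^{-1}$.

\section{Main Results}\label{sec-main}

By a {\em solution} on an interval $I$ we mean a function $u\in C^0(I;L^2)\cap C^1(I;H^{-1})$ that satisfies (\ref{eq-main}) in $H^{-1}$. Throughout, $m\geq0$ and $\mu\geq0$ are arbitrary.

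\subsection{Local Well-Posedness}

\begin{theorem}\label{th-lwp}
Let $\lambda\in\RR$ and $s\geq1/4$. For each $u_0\in H^s(\RR^3)$, problem (\ref{eq-main}) has a maximal solution $u\in C^0([0,T);H^s(\RR^3))$, with $T\gtrsim(1+\|u_0\|_{H^{1/4}})^{-4}$. It is the only solution in $L^\infty_{\rm loc}([0,T);H^{1/4}(\RR^3))$. On compact subintervals of $[0,T)$ it is a locally Lipschitz function of $u_0\in H^s(\RR^3)$. If $T<\infty$, then $\|u(t)\|_{H^{1/4}}\to\infty$ as $t\uparrow T$.
\end{theorem}

\subsection{Global Well-Posedness}

For $\lambda<0$ let $Q$ be the ground state of $|D|Q+\lambda(\Gamma\ast|Q|^2)Q=-Q$ from \cite[Appendix A.2]{L}. It is shown there that
\begin{equation}\label{eq-GN}
|\lambda|\int(\Gamma\ast|f|^2)|f|^2\,dx\leq\frac{2\|f\|_2^2}{\|Q\|_2^2}\,\big\||D|^{1/2}f\big\|_2^2\qquad\mbox{for all }f\in H^{1/2}.
\end{equation}

\begin{theorem}\label{th-gwp}
Let $s\geq1/4$ and $u_0\in H^s(\RR^3)$. Assume that
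\begin{enumerate}
\item[i)] $\lambda\geq0$, or
\item[ii)] $\lambda<0$ and $\|u_0\|_2<\|Q\|_2$.
\end{enumerate}
Then $T=\infty$ in Theorem \ref{th-lwp}. Moreover $\|u(t)\|_{H^{1/4}}\leq\exp\exp(C\sqrt{1+t})$, where $C$ depends only on $m,\mu,\lambda$, $\|u_0\|_2$ and $\|u_0\|_{H^{1/4}}$.
\end{theorem}

\subsection{Non-Uniqueness}

\begin{theorem}\label{th-ill}
Let $\lambda<0$, $0\leq s<1/4$ and $\varepsilon>0$. There exist $u_0\in H^s(\RR^3)$ with $\|u_0\|_{H^s}<\varepsilon$ and two solutions $u^\pm\in C^0([0,1];H^s(\RR^3))$ of (\ref{eq-main}) with the following properties.
\begin{enumerate}
\item[i)] $u^+(0)=u^-(0)=u_0$, but $u^+(t)\neq u^-(t)$ for a sequence of times $t\downarrow0$.
\item[ii)] Each of $u^\pm$ is the limit in $C^0([0,1];H^s(\RR^3))$ of a sequence of global $H^2$-solutions.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\lambda<0$ and $s\geq0$. Problem (\ref{eq-main}) is globally well-posed on the set $\{u_0\in H^s:\|u_0\|_2<\|Q\|_2\}$ if $s\geq1/4$. If $s<1/4$, it is not locally well-posed on any neighborhood of $0$ in $H^s$.
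\end{corollary}

\begin{remarks}
1) By ii), restricting the class of solutions does not restore well-posedness. For no $T>0$ does the flow of \cite{L} have an extension that is continuous at $u_0$ from $H^s$ to $C^0([0,T];\mathcal S')$. Taking $s=0$, we see that the same is true for all negative Sobolev exponents.

2) The datum $u_0$ is even in $x_3$, and $u^-$ is the mirror image of $u^+$.

3) Our proof of Theorem \ref{th-ill} needs solitons, and hence $\lambda<0$. For $\lambda>0$ and $s<1/4$ we do not know whether a continuous flow exists. In that case Theorems \ref{th-lwp} and \ref{th-gwp} are sharp for $C^3$ flows when $\mu=0$, by \cite{HL}. We do not treat the external potentials allowed in \cite{L}.
\end{remarks}

\section{Proof of the Main Results}\label{sec-proofs}

\subsection{Proof of Theorem \ref{th-lwp} (Local Well-Posedness)}

Let $I=[t_0,t_0+\tau]$ with $\tau\leq1$. We use the norms
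\[
\|u\|_X=\|u(t_0)\|_2+\|(i\partial_t-A)u\|_{L^1L^2},\qquad
\|u\|_Y^2=\sum_\Lambda\min\{\tau\Lambda,(\tau\Lambda)^{1/2}\}\,\|u_\Lambda\|_X^2 .
\]
Clearly $\|u\|_{L^\infty L^2}\leq\|u\|_X$ and $\|\sigma(D)u\|_X\leq\|\sigma\|_\infty\|u\|_X$. By Minkowski's inequality, $\sum_E\|P_Eu\|_X^2\leq\|u\|_X^2$ for disjoint sets $E$.

A {\em weight} is a positive nondecreasing function $b(\Lambda)$ with $b(2\Lambda)\lesssim b(\Lambda)$. We put $b(D)=\sum b(\Lambda)P_\Lambda$ and $\|u\|_{X_b}=\|b(D)u\|_X$, and we write $X^s$ for $X_b$ if $b(\Lambda)=\Lambda^s$. Note that
\begin{equation}\label{eq-YX}
\|u\|_Y^2\leq\tau^{1/2}\|u\|_{X^{1/4}}^2 .
\end{equation}

\subsubsection*{Step 1: Estimating the Nonlinearity}

Let $\cc$ be a cube of side $L\geq1$ and $\Lambda_\cc=\sup_{\xi\in\cc}|\xi|$. In Appendix \ref{app-str} we recall the proof of
\begin{equation}\label{eq-str}
\|P_\cc u\|_{L^2L^\infty}^2\lesssim L^3\int_0^\tau\frac{dt}{1+tL^2/\Lambda_\cc}\,\|P_\cc u\|_X^2\lesssim L\Lambda_\cc\log(2L)\,\|P_\cc u\|_X^2 .
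\end{equation}
Let $\mathcal C_L$ be the grid of cubes $L(k+[0,1)^3)$, $k\in\mathbb Z^3$, and define
\[
Z_L(u)^2=\sum_{\cc\in\mathcal C_L}\ \sup_{|\sigma|\leq1}\|\sigma(D)P_\cc u\|_{L^2L^\infty}^2 .
\]
Fourier projections do not increase $Z_L$. Applying (\ref{eq-str}) to cubes of side $\ell=\min\{L,\Lambda\}$ gives
\begin{equation}\label{eq-Z}
Z_L(u_\Lambda)^2\lesssim\ell^3\int_0^\tau\frac{dt}{1+t\ell^2/\Lambda}\,\|u_\Lambda\|_X^2\lesssim\ell\Lambda\log(2\Lambda)\,\|u_\Lambda\|_X^2 .
\end{equation}

By a smooth dyadic partition of $\widehat W=4\pi(|\xi|^2+\mu^2)^{-1}$ we write $W=\sum_LW_L$. Here $\widehat{W_1}$ is supported in $|\xi|\leq2$ and $\|W_1\|_\infty\lesssim1$. For $L\geq2$, $\widehat{W_L}$ is supported in $L/2\leq|\xi|\leq2L$ and $\|W_L\|_1\lesssim L^{-2}$. We call two cubes of $\mathcal C_L$ {\em close} if their distance is at most $2L$. Only close cubes interact in $W_L\ast(u\bar v)$. So the Cauchy--Schwarz inequality yields, for $L\geq2$,
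\begin{equation}\label{eq-bil}
\|W_L\ast(u\bar v)\|_{L^1L^\infty}\lesssim L^{-2}Z_L(u)Z_L(v),\qquad
\|W_L\ast(u\bar v)\|_{L^2L^2}\lesssim L^{-2}\|u\|_XZ_L(v).
\end{equation}
The kernel $|x|^{-2}$ has a similar decomposition, with $L^{-1}$ in place of $L^{-2}$. Hence (\ref{eq-Z}) implies
\begin{equation}\label{eq-force}
\big\||x|^{-2}\ast|u_\Lambda|^2\big\|_{L^1L^\infty}\lesssim\Lambda\log^2(2\Lambda)\,\|u_\Lambda\|_X^2 .
\end{equation}

\begin{lemma}\label{lem-tri}
We have $\|W\ast(u\bar v)\|_{L^1L^\infty}\lesssim\|u\|_Y\|v\|_Y$. For every weight $b$,
\[
\big\|b(D)\big((W\ast(u\bar v))w\big)\big\|_{L^1L^2}\lesssim\|u\|_{X_b}\|v\|_Y\|w\|_Y+\|u\|_Y\|v\|_{X_b}\|w\|_Y+\|u\|_Y\|v\|_Y\|w\|_{X_b}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-ZY}
\sum_LL^{-2}Z_L(u)^2\lesssim\|u\|_Y^2 .
\end{equation}
A cube of $\mathcal C_L$ meets boundedly many annuli with $\Lambda>L$, so $Z_L(P_{>L}u)^2\lesssim\sum_{\Lambda>L}Z_L(u_\Lambda)^2$. The contribution of $P_{>L}u$ is therefore controlled by (\ref{eq-Z}) and
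\[
\int_0^\tau\sum_{L\leq\Lambda}\frac{L\,dt}{1+tL^2/\Lambda}\lesssim\int_0^\tau\min\{\Lambda,(\Lambda/t)^{1/2}\}\,dt\lesssim\min\{\tau\Lambda,(\tau\Lambda)^{1/2}\}.
\]
For the remaining part, (\ref{eq-Z}) gives
\[
L^{-1}Z_L(P_{\leq L}u)\lesssim\sum_{\Lambda\leq L}\frac\Lambda L\min\{\tau\Lambda,(\tau\Lambda)^{1/2}\}^{1/2}\|u_\Lambda\|_X,
\]
and Young's inequality for sequences proves (\ref{eq-ZY}).

Let $V_L=W_L\ast(u\bar v)$. Since $\tau\|u\|_{L^\infty L^2}^2\leq\|u\|_Y^2$, we obtain $\sum_L\|V_L\|_{L^1L^\infty}\lesssim\|u\|_Y\|v\|_Y$ from (\ref{eq-bil}) and (\ref{eq-ZY}). This is the first claim.

For $\Lambda>4L$ the product $V_Lw_\Lambda$ has frequencies of size $\Lambda$. Therefore $\|b(D)(V_LP_{>4L}w)\|_2\lesssim\|V_L\|_\infty\|b(D)w\|_2$. The same bound holds for $V_LP_{\leq4L}w$ if $L\leq8$. If $L\geq16$, then
\[
V_L=W_L\ast\big(P_{>L/8}u\cdot\bar v+P_{\leq L/8}u\cdot\overline{P_{>L/8}v}\big),
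\]
and (\ref{eq-bil}) shows that
\begin{align*}
\|b(D)(V_LP_{\leq4L}w)\|_{L^1L^2}&\lesssim b(L)\|V_L\|_{L^2L^2}Z_L(w)\\
&\lesssim L^{-2}\big(\|u\|_{X_b}Z_L(v)+\|v\|_{X_b}Z_L(u)\big)Z_L(w).
\end{align*}
We sum over $L$ by means of (\ref{eq-ZY}).
\end{proof}

\subsubsection*{Step 2: Existence}

Let $t_0=0$ and $\tau=c(1+\|u_0\|_{H^{1/4}})^{-4}$ with $c$ small. By Lemma \ref{lem-tri} and (\ref{eq-YX}), the map
\[
u\mapsto e^{-itA}u_0-i\int_0^te^{-i(t-t')A}F(u(t'))\,dt'
\]
preserves the set where $\|u\|_{X^{1/4}}\leq C\|u_0\|_{H^{1/4}}$ and $\|u\|_{X^s}\leq C\|u_0\|_{H^s}$. It is a contraction for the $X^{1/4}$-metric, in which this set is complete. Applied to differences, Lemma \ref{lem-tri} gives Lipschitz dependence first in $X^{1/4}$ and then in $X^s$. As $\tau$ depends only on $\|u_0\|_{H^{1/4}}$, the blow-up alternative follows by iteration.

\subsubsection*{Step 3: Uniqueness}

Let $v\in X^{1/4}$ be the solution just constructed, and let $u\in L^\infty(I;H^{1/4})$ be a solution with the same datum. It suffices to show that $w=u-v$ vanishes for a short time. Constants may now depend on $u$ and $v$.

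The function $e^{itA}w$ lies in $L^\infty H^{1/4}$ and its time derivative lies in $L^\infty H^{-1/4}$. Hence $y(t)=\|w(t)\|_2^2$ is absolutely continuous, and $y'=2\IM\langle w,F(u)-F(v)\rangle$. The term $(W\ast|u|^2)w$ does not contribute. By (\ref{eq-R}) we get
\begin{equation}\label{eq-y}
|y'|\lesssim[v]^2y+\sum_\Lambda\int|w|^2|U_\Lambda|\,dx,\qquad U_\Lambda=W\ast(\bar wv_\Lambda).
\end{equation}
Lemma \ref{lem-tri} with $\mu=0$ shows that $[v]^2\in L^1(I)$.

We split $w$ at frequency $\Lambda/8$. For the high part we use the Cauchy--Schwarz inequality. The product of the low part with $v_\Lambda$ has frequencies of size $\Lambda$. This gives
\[
\|U_\Lambda\|_\infty\lesssim\|P_{>\Lambda/8}w\|_2\,\big\||x|^{-2}\ast|v_\Lambda|^2\big\|_\infty^{1/2}+\Lambda^{-2}\|P_{\leq\Lambda/8}w\|_\infty\|v_\Lambda\|_\infty\leq d_\Lambda g_\Lambda\log(2\Lambda),
\]
where
\begin{align*}
d_\Lambda&=\Lambda^{1/4}\|P_{>\Lambda/8}w\|_2+\Lambda^{-5/4}\|P_{\leq\Lambda/8}w\|_\infty,\\
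g_\Lambda&=\big(\Lambda^{-1/4}\big\||x|^{-2}\ast|v_\Lambda|^2\big\|_\infty^{1/2}+\Lambda^{-3/4}\|v_\Lambda\|_\infty\big)/\log(2\Lambda).
\end{align*}
Bernstein's inequality gives $\sum d_\Lambda^2\lesssim\|w\|_{H^{1/4}}^2$. By (\ref{eq-Z}) and (\ref{eq-force}), $\|g_\Lambda\|_{L^2(I)}\lesssim\Lambda^{1/4}\|v_\Lambda\|_X$. Thus $g=\sum d_\Lambda g_\Lambda$ belongs to $L^2(I)$.

We also have the weak-type bound $\|U_\Lambda\|_{L^3_w}\lesssim\|wv_\Lambda\|_1\lesssim\Lambda^{-1/4}$, and so
\[
\|U_\Lambda\|_6\lesssim\Lambda^{-1/8}(g\log(2\Lambda))^{1/2}.
\]
In (\ref{eq-y}) we use the $L^\infty$-bound for $\Lambda\leq\Lambda_0$, and the $L^6$-bound together with $\|w\|_{12/5}\lesssim1$ for $\Lambda>\Lambda_0$. The result is
\[
y'\leq h(t)\big(y\log(2\Lambda_0)+\Lambda_0^{-1/10}\big),
\]
with $h\in L^1(I)$ independent of $\Lambda_0$. As long as $\int_0^th\leq1/20$, Gronwall's inequality gives $y(t)\lesssim\Lambda_0^{-1/20}$. Letting $\Lambda_0\to\infty$ completes the proof of Theorem \ref{th-lwp}.

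\subsection{Proof of Theorem \ref{th-gwp} (Global Well-Posedness)}

It is enough to prove the stated bound for $u_0\in H^2$, with $C$ depending only on upper bounds for $\|u_0\|_{H^{1/4}}$ and $\|u_0\|_2$ (the latter being below $\|Q\|_2$ in case ii)). The general case then follows from Theorem \ref{th-lwp}, by approximating $u_0$ with $P_{\leq r}u_0$. The charge $\|u(t)\|_2^2$ is conserved.

\subsubsection*{Step 1: A Modified Energy}

Let $N\geq2+m$ be dyadic. We define
\[
a(\xi)=\begin{cases}\omega(\xi),&|\xi|\leq N,\\ \sqrt{N^2+m^2}+N^{2/5}(|\xi|^{1/2}-N^{1/2}),&|\xi|>N,\end{cases}
\qquad\alpha(\Lambda)=\min\{\Lambda,\,N+N^{2/5}\Lambda^{1/2}\}.
\]
Then $\alpha$ is nondecreasing, $\alpha(\Lambda)/\Lambda$ is nonincreasing, and $\alpha(\Lambda)\geq\Lambda^{1/2}$. On the support of $P_\Lambda$ we have $1+a\sim\alpha(\Lambda)$. If $\xi_*$ lies in this support and $|\xi|\leq\Lambda$, then
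\begin{equation}\label{eq-osc}
|a(\xi)-a(\xi_*)|\lesssim|\xi-\xi_*|\,\alpha(\Lambda)/\Lambda .
\end{equation}
With $v=P_{\leq N}u$ we put
\[
E_N[u]=\frac12\langle u,a(D)u\rangle+\frac\lambda4\int(W\ast|v|^2)|v|^2\,dx,\qquad\|u\|_\alpha^2=\sum_\Lambda\alpha(\Lambda)\|u_\Lambda\|_2^2 .
\]
We have $W\leq\Gamma$, and $a(\xi)\geq|\xi|$ for $|\xi|\leq N$. So under either hypothesis of Theorem \ref{th-gwp}, (\ref{eq-R}) and (\ref{eq-GN}) give
\begin{equation}\label{eq-coer}
E_N[u]+\|u\|_2^2\sim\|u\|_\alpha^2,\qquad\mbox{uniformly in }N.
\end{equation}

\subsubsection*{Step 2: Almost Conservation}

\begin{lemma}\label{lem-ac}
For every $C_1$ there is $c>0$ with the following property. Let $1\leq K\leq N^{1/2}$, and let $u$ be an $H^2$-solution on $I=[t_0,t_0+\tau]$ with $\tau\leq c/K$ and $\|u(t_0)\|_\alpha^2\leq C_1K$. Then
\[
|E_N[u(t)]-E_N[u(t_0)]|\lesssim K^2N^{-1}\log^2N\qquad\mbox{for }t\in I.
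\]
\end{lemma}

\begin{proof}
Take the weight $b=\alpha^{1/2}$. Then
\[
\|u\|_Y^2\leq\max\{\tau,\tau^{1/2}N^{-2/5}\}\|u\|_{X_b}^2\leq c^{1/2}K^{-1}\|u\|_{X_b}^2 .
\]
Lemma \ref{lem-tri} and continuity in $\tau$ yield
\begin{equation}\label{eq-K}
\sum_\Lambda\alpha(\Lambda)\|u_\Lambda\|_X^2\leq\|u\|_{X_b}^2\lesssim K .
\end{equation}
Let $\mathcal Q(u)=\IM\langle a(D)u,F(u)\rangle$ and $\phi=P_{\leq N}F(v)$. We use $Av=a(D)v$ and $\IM\langle\phi,F(v)\rangle=0$ to compute
\begin{equation}\label{eq-dE}
\frac d{dt}E_N[u]=\big(\mathcal Q(u)-\mathcal Q(v)\big)+\IM\langle\phi,F(u)-F(v)\rangle .
\end{equation}

{\em The last term.} By \cite[Lemma 1]{L}, $\|F(v)\|_{H^{1/2}}\lesssim\|v\|_{H^{1/2}}^3$. So $\|\phi\|_{H^{1/2}}\lesssim K^{3/2}$. We write $u=v+w$, split $v$ and $\phi$ at frequency $N/4$, and expand. Every term contains a factor $w$, and it vanishes unless a second factor has frequencies above $N/4$. We have
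\[
\|w\|_2+\|P_{>N/4}v\|_2\lesssim N^{-1/2}K^{1/2},\qquad\|P_{>N/4}\phi\|_2\lesssim N^{-1/2}K^{3/2}.
\]
If $w$ occurs at most twice, we use the second bound in (\ref{eq-R}), with two high-frequency factors, including each $w$, in $L^2$. If $w$ occurs three times, we use the third bound and $\|\nabla\phi\|_2\lesssim N^{1/2}K^{3/2}$. In both cases the term is $O(K^3/N)$. Its integral over $I$ is $O(K^2/N)$.

{\em The quartic term.} We have $\mathcal Q(u)-\mathcal Q(v)=\frac\lambda{2i}\sum\mathcal Q_{\Lambda_1\dots\Lambda_4}$, summed over $\max\Lambda_j>N$, where
\[
\mathcal Q_{\Lambda_1\dots\Lambda_4}=\big\langle u_{\Lambda_4},\big[a(D),W\ast(u_{\Lambda_1}\overline{u_{\Lambda_2}})\big]u_{\Lambda_3}\big\rangle .
\]
Let $n_1\geq n_2\geq n_3\geq n_4$ be the numbers $\Lambda_j$ in decreasing order. The term vanishes unless $n_1\sim n_2$. We claim that
\begin{equation}\label{eq-quart}
\int_I|\mathcal Q_{\Lambda_1\dots\Lambda_4}|\,dt\lesssim\log^2(2n_1)\,\frac{\alpha(n_3)}{n_3}\,n_4\prod_{j=1}^4\|u_{n_j}\|_X .
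\end{equation}
Replace $W$ by $W_L$, where $L\lesssim n_1$, and decompose the four factors into cubes $\cc_1,\dots,\cc_4\in\mathcal C_L$. Only terms with $\cc_1$ close to $\cc_2$ and $\cc_3$ close to $\cc_4$ remain. For given $\cc_3,\cc_4$, pick $\xi_*$ in the Fourier support of the piece that belongs to $\max\{\Lambda_3,\Lambda_4\}$. In the commutator we may replace $a$ by $a-a(\xi_*)$. Since $\max\{\Lambda_3,\Lambda_4\}\geq n_3$, (\ref{eq-osc}) bounds this symbol by $CL\alpha(n_3)/n_3$ on the supports of both pieces. We now estimate the two terms of the commutator separately.

For $L=1$ we use $\|W_1\|_\infty\lesssim1$ and put all factors in $L^\infty L^2$, which is enough for (\ref{eq-quart}). For $L\geq2$ we use $\|W_L\|_1\lesssim L^{-2}$. We put the factors of frequencies $n_1,n_2$ in $L^\infty L^2$ and the other two in $L^2L^\infty$. Summing over the cubes and using (\ref{eq-Z}), we obtain the bound
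\begin{multline*}
\frac{\alpha(n_3)}{n_3}L^{-1}Z_L(u_{n_3})Z_L(u_{n_4})\|u_{n_1}\|_X\|u_{n_2}\|_X\\
\lesssim\frac{\alpha(n_3)}{n_3}\log(2n_1)\,(n_3n_4)^{1/2}\min\{1,n_4/L\}^{1/2}\prod_j\|u_{n_j}\|_X .
\end{multline*}
If $n_3\leq8n_4$, we sum over the $O(\log (2n_1))$ values of $L$. If $n_3>8n_4$, the factor of frequency $n_4$ is paired with one of frequency at least $n_3$. This forces $L\gtrsim n_3$, and the sum is geometric. In both cases (\ref{eq-quart}) follows.

It remains to sum (\ref{eq-quart}). We have $\alpha(n_3)/\alpha(n_4)\leq n_3/n_4$. So (\ref{eq-K}) and Schur's test give
\[
\sum_{n_4\leq n_3}\frac{\alpha(n_3)}{n_3}n_4\|u_{n_3}\|_X\|u_{n_4}\|_X\leq\sum_{n_4\leq n_3}\Big(\frac{n_4}{n_3}\Big)^{1/2}b(n_3)\|u_{n_3}\|_X\,b(n_4)\|u_{n_4}\|_X\lesssim K.
\]
For $n_1>N$ we have $\alpha(n_1)\geq\max\{N,n_1^{1/2}\}$, and hence $\log^2(2n_1)/\alpha(n_1)\lesssim N^{-1}\log^2N$. Therefore the sum over $n_1\sim n_2$ is $O(KN^{-1}\log^2N)$.
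\end{proof}

\subsubsection*{Step 3: Choice of the Cutoff}

Fix $T_*\geq1$ and let
\[
K_N=1+\sum_\Lambda\big(\min\{\Lambda,N\}+N^{2/5}\Lambda^{1/2}\big)\|P_\Lambda u_0\|_2^2\geq\|u_0\|_\alpha^2 .
\]
Suppose that
\begin{equation}\label{eq-N}
K_N\log N\leq\varepsilon_0T_*^{-1/2}N^{1/2}
\end{equation}
with $\varepsilon_0$ small. We apply Lemma \ref{lem-ac} with $K=K_N$ on $O(T_*K)$ consecutive intervals. The total change of $E_N$ is $O(T_*K^3N^{-1}\log^2N)=O(\varepsilon_0^2K)$. By (\ref{eq-coer}), the hypothesis of the lemma therefore persists with a fixed $C_1$. We conclude that $\|u(t)\|_{H^{1/4}}^2\lesssim\|u(t)\|_\alpha^2\lesssim N^{1/2}$ for $t\leq T_*$, and the solution exists up to $T_*$.

To find $N$, observe that the sum over dyadic $N$ satisfies
\[
\sum_NN^{-1/2}K_N\lesssim1+\|u_0\|_{H^{1/4}}^2 .
\]
If (\ref{eq-N}) fails for all admissible $N=2^j$ with $j\leq J$, then the divergence of $\sum1/j$ gives $\log J\lesssim T_*^{1/2}$. So (\ref{eq-N}) holds for some $N\leq\exp\exp(CT_*^{1/2})$. This proves Theorem \ref{th-gwp}.

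\subsection{Proof of Theorem \ref{th-ill} (Non-Uniqueness)}

Multiplying $u$ by a constant, we may assume $\lambda=-1$. We write $x=(x_1,x_\perp)$ with $x_\perp\in\RR^2$. In the moving frame, $U(t,x)=u(t,x+te_1)$ solves
\[
i\partial_tU=(A-D_1)U+VU,\qquad V=-W\ast|U|^2 .
\]

\subsubsection*{Step 1: The Initial Data}

Fix $s'\in(s,1/4)$ and $\gamma=10^{-3}$. We choose three parameters, in this order.
\begin{itemize}
\item A small $\beta>0$, with $s'(2+3\beta)<1/2$.
\item A large $B$, with $B^\beta\geq2^{100}$, such that Lemma \ref{lem-chain} below holds.
\item A large integer $k_0$.
\end{itemize}
Except in Step 5, constants may depend on $\beta$ and $B$. They never depend on $k_0$ or on the indices $j,k,n$. We define
\begin{gather*}
M_k=B^{-k},\qquad t_k=2^{-k},\qquad b_k=M_k^{1+\beta},\qquad h_k=\sum_{j\geq k}b_j,\qquad v_k=\frac{b_{k-1}}{t_k},\qquad\theta_k=\frac{B^3b_k}{t_k},\\
N_k=\frac{M_{k+1}}{v_kb_k\theta_k},\qquad r_k=\frac1{N_kM_k},\qquad\delta_k=\frac{r_k}{b_k},\qquad T_k=\frac1{N_kr_k^2}.
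\end{gather*}
The $k$th soliton has charge $M_k$, frequency $N_k$, width $r_k$ and transverse speed $\theta_k$, and it lies near the plane $x_1=h_k$. At time $t_k$ it passes soliton $k+1$ at a distance of order $b_k$ and acquires a velocity of order $v_k$ in the $x_3$-direction. Explicitly,
\[
N_k=B^{-5-\beta}4^{-k}M_k^{-2-3\beta},\qquad\delta_k=B^{5+\beta}4^kM_k^{2\beta},\qquad T_k=B^{(5+\beta)/2}2^k\delta_k^{-3/2}.
\]
Since $2^k\leq M_k^{-\beta/100}$, we have for $k\geq k_0$
\begin{equation}\label{eq-par}
M_k^{-2}\leq N_k\leq M_k^{-2-3\beta},\qquad M_k^{2\beta}\leq\delta_k\leq M_k^\beta,\qquad T_k\leq\delta_k^{-8/5},\qquad\theta_k\leq M_k .
\end{equation}
For $j\neq k$ we write $j\wedge k=\min\{j,k\}$. Then $|h_j-h_k|\geq b_{j\wedge k}$, and summing geometric series gives
\begin{equation}\label{eq-sum}
\sum_{j\neq k}M_j\,\delta_{j\wedge k}^\nu\,b_{j\wedge k}^{-l}\lesssim M_k\delta_k^\nu b_k^{-l}\qquad(0\leq\nu\leq3,\ l=2,3).
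\end{equation}
The slabs $\Sigma_k=\{|x_1-h_k|\leq\delta_k^2r_k\}$ satisfy $\operatorname{dist}(\Sigma_j,\Sigma_k)\geq b_{j\wedge k}/2$.

Let $R\in H^2(\RR^2)$ be the radial ground state of Lemma \ref{lem-planar} in Appendix \ref{app-ground}. Let $\chi\in C_0^\infty(-1,1)$ be real with $\|\chi\|_2=1$. Given $n>k_0$, we put $\xx_k^0=(-\theta_kt_k,0)$ for $k<n$ and $\xx_n^0=(-\theta_nt_n,b_{n-1})$, and
\[
\varphi_k(x)=\delta_k^{-1}r_k^{-3/2}\,\chi\Big(\frac{x_1-h_k}{\delta_k^2r_k}\Big)R\Big(\frac{x_\perp-\xx_k^0}{r_k}\Big)e^{iN_k\theta_kx_2},\qquad
u_0^n=\sum_{k=k_0}^nM_k^{1/2}e^{iN_kx_1}\varphi_k .
\]
Thus $\|\varphi_k\|_2=1$ and $\|\nabla\varphi_k\|_2\lesssim M_k^{-1-7\beta}$. Only the last summand fails to be even in $x_3$. The $k$th summand has $H^{s'}$-norm $O(M_k^{1/2}N_k^{s'})$, which decays geometrically. Hence $u_0^n$ converges in $H^{s'}$ to a function $u_0$ that is even in $x_3$, and $\|u_0\|_{H^s}<\varepsilon$ if $k_0$ is large.

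By Theorem \ref{th-gwp} there is a global $H^2$-solution $u^n$ with datum $u_0^n$. We fix $n$, and denote this solution in the moving frame by $U$. Multiplication by $V(t)$ is bounded on $H^2$, so we can define $\psi_k\in C^0([0,1];H^2)$ by the linear equation
\[
i\partial_t\psi_k=(\Omega_k(D)+V)\psi_k,\qquad\psi_k(0)=\varphi_k,\qquad\Omega_k(\eta)=\omega(N_ke_1+\eta)-N_k-\eta_1 .
\]
Then $\|\psi_k(t)\|_2=1$ and $U=\sum_kM_k^{1/2}e^{iN_kx_1}\psi_k$ exactly.

In Steps 2--4 we work on an interval $[0,\tau]\subset[0,1]$ on which
\begin{equation}\label{eq-boot}
\|\nabla\psi_k(t)\|_2\leq M_k^{-1-20\beta}\qquad\mbox{for }k_0\leq k\leq n.
\end{equation}
Step 4 will show that $\tau=1$ is allowed. We omit the index $k$ when it is fixed. The notation $a\la b$ means $a\lesssim M_k^{-C\beta}b$ with an absolute constant $C$. For small $\beta$, such a loss is absorbed by any fixed positive power of $M_k$.

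Define exponents by $3/p_0=1+\gamma/2$, $3/p=1+\gamma$ and $1/p+1/q=1/2$. By (\ref{eq-boot}) and Sobolev's inequality,
\[
\|U\|_{p_0}\lesssim\sum_kM_k^{1/2}\|\nabla\psi_k\|_2^{(1-\gamma)/2}\lesssim1 .
\]
Since $|\nabla W|\leq|x|^{-2}$, the HLS and Bernstein inequalities give
\begin{equation}\label{eq-V}
\|V\|_{3/\gamma}+\|\nabla V\|_p\lesssim1,\qquad\|\nabla P_{>\Lambda}V\|_2\lesssim\Lambda^{-1/2+\gamma}.
\end{equation}

\subsubsection*{Step 2: Reduction to Transverse Dynamics}

Let $H$ be a dyadic number with $H\sim N^{3/5}$. Let $S=\sigma(D/H)$, where $\sigma$ is a smooth real bump function equal to $1$ on $|\eta|\leq1$ and supported in $|\eta|\leq2$. We put $g=g_k=S\psi/\|S\psi\|_2$.

\begin{lemma}\label{lem-parax}
Under (\ref{eq-boot}) we have $i\partial_tg=-\frac1{2N}\Delta_\perp g+Vg+e$, and
\begin{align}
\|\psi-g\|_{L^\infty L^2}+\|e\|_{L^1L^2}+\|\one_{\Sigma^c}g\|_{L^\infty L^2}&\la M^{1/5},\label{eq-g1}\\
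\|\nabla(\psi-g)\|_{L^\infty L^2}+\|\nabla e\|_{L^1L^2}&\la M^{-14/15},\label{eq-g2}\\
\|g\|_{L^2L^\infty}&\la M^{-3/2-2\gamma}.\label{eq-g3}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq-V}), $\nabla(V\psi)$ is bounded by $C\|\nabla\psi\|_2$ in the Lebesgue space with exponent $(1/2+\gamma/3)^{-1}$. Hence $\|P_\Lambda(V\psi)\|_2\la\Lambda^{-1+\gamma}M^{-1}$ for $\Lambda\geq2$. The function $\tilde u=e^{iN(x_1-t)}\psi(t,x-te_1)$ satisfies $(i\partial_t-A)\tilde u=V(t,x-te_1)\tilde u$. For $\tilde u$, the projection $P_\Lambda\psi$ corresponds to frequencies in a cube of side $2\Lambda$ centered at $Ne_1$. So (\ref{eq-str}) gives
\begin{equation}\label{eq-psistr}
\|P_\Lambda\psi\|_{L^2L^\infty}\la\Lambda^{2\gamma}(1+N/\Lambda)^{1/2}M^{-1}.
\end{equation}
For $\Lambda\leq N^{1/2}$ we use instead Bernstein's bound $\|P_\Lambda\psi\|_\infty\la\Lambda^{1/2}M^{-1}$. Summation yields
\begin{equation}\label{eq-lo}
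\sum_{\Lambda\leq2H}\|P_\Lambda\psi\|_{L^2L^\infty}\la N^{1/4+\gamma}M^{-1}\la M^{-3/2-2\gamma}.
\end{equation}
For $\Lambda>H/4$ the right side of (\ref{eq-psistr}) is $O(\Lambda^{1/3+2\gamma}M^{-1})$. We interpolate with $\|P_\Lambda\psi\|_2\la\Lambda^{-1}M^{-1}$, noting that $2/q=(1-2\gamma)/3$. This gives $\|P_\Lambda\psi\|_{L^2L^q}\la\Lambda^{-1/10}M^{-1}$. Put $\psi_{\rm hi}=P_{>H/4}\psi$, $\psi_{\rm lo}=\psi-\psi_{\rm hi}$ and $V_{\rm hi}=P_{>H/4}V$. With (\ref{eq-V}) we obtain
\begin{equation}\label{eq-gain}
\|\nabla V\|_{L^\infty L^p}\|\psi_{\rm hi}\|_{L^1L^q}+\|\nabla V_{\rm hi}\|_{L^\infty L^2}\|\psi_{\rm lo}\|_{L^1L^\infty}\la M^{-14/15}.
\end{equation}

We write $S$ as a convolution and use the identity $\nabla[S,V]f=[\nabla S,V]f-(\nabla V)Sf$. This shows that
\[
H\|[S,V]f\|_2+\|\nabla[S,V]f\|_2\lesssim\|\nabla V\|_{p_1}\|f\|_{q_1}\qquad\mbox{if }1/p_1+1/q_1=1/2 .
\]
Since $[S,V]\psi_{\rm lo}=[S,V_{\rm hi}]\psi_{\rm lo}$, (\ref{eq-gain}) implies
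\begin{equation}\label{eq-comm}
H\|[S,V]\psi\|_{L^1L^2}+\|\nabla[S,V]\psi\|_{L^1L^2}\la M^{-14/15}.
\end{equation}

The function $f=(1-S)\psi=(1-S)\psi_{\rm hi}$ solves $i\partial_tf=(\Omega(D)+V)f-[S,V]\psi$. As $V$ is real, (\ref{eq-gain}) and (\ref{eq-comm}) give
\[
\|\nabla f(t)\|_2\lesssim H^{-1}\|\varphi\|_{H^2}+\|(\nabla V)f\|_{L^1L^2}+\|\nabla[S,V]\psi\|_{L^1L^2}\la M^{-14/15}.
\]
Also $\|f\|_2\lesssim H^{-1}\|\nabla\psi\|_2\la M^{1/5}$.

For $|\eta|\leq2H$, Taylor expansion shows that
\[
\Big|\Omega(\eta)-\frac{|\eta_\perp|^2}{2N}\Big|\lesssim H^3N^{-2}+N^{-1}\lesssim M^{2/5}.
\]
Together with (\ref{eq-comm}), this proves that $S\psi$ satisfies the asserted equation with an error $\tilde e$ obeying the bounds for $e$. We have $|1-\|S\psi\|_2|\la M^{1/5}$ and $|\frac d{dt}\|S\psi\|_2|\leq\|\tilde e\|_2$, so normalization preserves all these bounds. Estimate (\ref{eq-g3}) follows from (\ref{eq-lo}). Finally, $\one_{\Sigma^c}$ commutes with $\Delta_\perp$ and $V$, and $\varphi$ is supported in $\Sigma$. Therefore $\|\one_{\Sigma^c}g(t)\|_2\leq\|g(0)-\varphi\|_2+\|e\|_{L^1L^2}$.
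\end{proof}

\subsubsection*{Step 3: The Force on a Soliton}

Let $\rho_j(t,x_\perp)=\int|g_j|^2\,dx_1$. We define vector fields $\Phi_k$ and $G_k$ by
\begin{gather*}
\Phi_k(t,x_\perp)=\sum_{j\neq k}M_j\int\nabla\Gamma(h_k-h_j,\,x_\perp-x_\perp')\,\rho_j(t,x_\perp')\,dx_\perp',\\
-\nabla V=M_k\nabla\Gamma\ast|g_k|^2+\Phi_k+G_k .
\end{gather*}

\begin{lemma}\label{lem-force}
Under (\ref{eq-boot}) we have $|\Phi|\lesssim Mb^{-2}$, $|\nabla\Phi|\lesssim Mb^{-3}$ and $\|Gg\|_{L^1L^2}\lesssim\delta^3Mb^{-2}$.
\end{lemma}

\begin{proof}
The bounds on $\Phi$ follow from (\ref{eq-sum}). Any contribution to $\|Gg\|_{L^1L^2}$ that is $\la M^{-19/20}$ is acceptable, by (\ref{eq-par}). We use the HLS estimate
\begin{equation}\label{eq-hls}
\|(|x|^{-2}\ast|f_1f_2|)f_3\|_2\lesssim\|f_1\|_{18/5}\|f_2\|_{18/5}\|f_3\|_{18/5}.
\end{equation}
Interpolation between $L^2$ and $L^6$ gives $\|g\|_{18/5}\la M^{-2/3}$ and $\|\one_{\Sigma^c}g\|_{18/5}\la M^{-2/3+1/15}$.

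{\em Outside $\Sigma_k$} we estimate the three terms that make up $G$ separately. Interpolating (\ref{eq-g1}) and (\ref{eq-g3}), we get
\[
\|(\nabla V)\one_{\Sigma^c}g\|_{L^1L^2}\lesssim\|\one_{\Sigma^c}g\|_{L^1L^q}\la M^{\frac15\cdot\frac2q-(\frac32+2\gamma)(1-\frac2q)}\leq M^{-19/20}.
\]
The self-interaction contributes $\la M^{-14/15}$ by (\ref{eq-hls}), and $\Phi$ contributes $\la M^{-4/5}$.

{\em Inside $\Sigma_k$} we may replace $W$ by $\Gamma$, because $|\nabla(W-\Gamma)|\leq\mu^2$. Let
\[
U^{\rm in}=\sum_jM_j^{1/2}e^{iN_jx_1}\one_{\Sigma_j}g_j,\qquad U^{\rm out}=U-U^{\rm in}.
\]
As for $U$, we have $\|U^{\rm in}\|_{p_0}\lesssim1$. By (\ref{eq-g1}) and interpolation with $L^6$,
\begin{equation}\label{eq-out}
\|U^{\rm out}\|_{42/13}\lesssim\sum_jM_j^{\frac12+\frac37\cdot\frac15-\frac47-C\beta}=\sum_jM_j^{\frac1{70}-C\beta}\lesssim1 .
\end{equation}
Now $\big||U|^2-|U^{\rm in}|^2\big|\leq(|U|+|U^{\rm in}|)|U^{\rm out}|$. By HLS, the force generated by this density is bounded in $L^{p_1}$, where $3/p_1=13/14+\gamma/2$. Its product with $g$ has $L^2$-norm $\lesssim\|\nabla g\|_2^{3/p_1}\la M^{-19/20}$.

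Since the slabs are disjoint, $|U^{\rm in}|^2=\sum_jM_j\one_{\Sigma_j}|g_j|^2$. In the term $j=k$ we remove $\one_{\Sigma_k}$ by means of (\ref{eq-hls}). In a term $j\neq k$ we first replace $x_1-x_1'$ by $h_k-h_j$ in the kernel $\nabla\Gamma(x-x')$, and then remove $\one_{\Sigma_j}$. For $x\in\Sigma_k$ each of these two operations costs $O(M_j\delta_{j\wedge k}^3b_{j\wedge k}^{-2})$; for the second we use (\ref{eq-g1}). We sum over $j$ by (\ref{eq-sum}).
\end{proof}

\subsubsection*{Step 4: Point-Particle Motion}

Define the center $\xx_k(t)=(y_k(t),z_k(t))\in\RR^2$ by $\xx_k(0)=\xx_k^0$ and $N_k\dot\xx_k=\IM\langle g_k,\nabla_\perp g_k\rangle$.

\begin{lemma}\label{lem-newton}
Estimate (\ref{eq-boot}) holds on $[0,1]$. On this interval
\begin{equation}\label{eq-d}
d_k(t):=\int\min\{|x_\perp-\xx_k(t)|/b_k,\,1\}\,\rho_k\,dx_\perp\lesssim\delta_k^{3/10},
\end{equation}
and
\begin{equation}\label{eq-newton}
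\begin{gathered}
\ddot\xx_k=\sum_{j\neq k}\frac{M_j}{N_k}\,\frac{\xx_j-\xx_k}{\big((h_j-h_k)^2+|\xx_j-\xx_k|^2\big)^{3/2}}+\epsilon_k,\\
|\dot\xx_k(0)-(\theta_k,0)|+\|\epsilon_k\|_{L^1(0,1)}\leq b_k/B .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Assume (\ref{eq-boot}) on $[0,\tau]$ and fix $k$. We measure length in units of $r$ and time in units of $Nr^2$, and we rescale $g$ so that $\|g\|_2=1$. The unit of force is then $M/r^2$. Keeping the same letters, we obtain from Lemmas \ref{lem-parax} and \ref{lem-force}, on $[0,\tau T]$,
\begin{gather*}
i\partial_tg=-\tfrac12\Delta_\perp g+Vg+e,\qquad-\nabla V=\nabla\Gamma\ast|g|^2+\Phi+G,\\
|\Phi|\lesssim\delta^2,\qquad|\nabla\Phi|\lesssim\delta^3,\qquad\|Gg\|_{L^1L^2}\lesssim T\delta^5,\\
\|g\|_{H^1}\lesssim\delta^{-20},\qquad\|e\|_{L^1H^1}+\|g(0)-\varphi\|_{H^1}\leq\delta^{100}.
\end{gather*}
Let $J=\IM(\bar g\nabla_\perp g)$ and $\pp=\int J\,dx=\dot\xx$. With $e_0$ and $\cH$ from Appendix \ref{app-ground}, we introduce the modulated energy
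\[
\cE=\frac12\|\nabla_\perp g\|_2^2-\frac12|\pp|^2-\frac12\int(\Gamma\ast|g|^2)|g|^2\,dx+e_0 .
\]
Put $w=(J-\pp|g|^2)/|g|$, with $w=0$ where $g=0$. Then
\[
\|\nabla_\perp g\|_2^2-|\pp|^2=\|(\nabla_\perp-i\pp)g\|_2^2=\|\nabla_\perp|g|\|_2^2+\|w\|_2^2 .
\]
Moreover $\|\nabla\sqrt\rho\|_{L^2(\RR^2)}\leq\|\nabla_\perp|g|\|_2$ and $\Gamma(x)\leq|x_\perp|^{-1}$. It follows that
\begin{equation}\label{eq-mod}
\cE\geq\tfrac12\|w\|_2^2+\big(\cH(\sqrt\rho)+e_0\big),
\end{equation}
and both terms on the right are nonnegative. For $\varphi$ in place of $g$, the only excess comes from the thickness of the slab. Hence
\[
\cE(0)\lesssim\delta^2+\|R\|_4^4\int_{\RR^2}\Big(\frac1{|y|}-\frac1{\sqrt{|y|^2+4\delta^4}}\Big)dy\lesssim\delta^2 .
\]

The function $g$ has compact Fourier support, so we may differentiate. The self-interaction drops out, and we find
\begin{gather*}
\partial_t|g|^2+\nabla_\perp\cdot J=2\IM(\bar ge),\qquad\dot\pp=\int(\Phi+G)_\perp|g|^2\,dx+O(\|e\|_{H^1}),\\
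\dot\cE=\int(\Phi+G)_\perp\cdot w\,|g|\,dx+O(\delta^{-60}\|e\|_{H^1}).
\end{gather*}
Since $\int w|g|\,dx=0$, we may subtract any constant from $\Phi$ in the last formula. By (\ref{eq-mod}) and Lemma \ref{lem-planar} with $\ell=1/\delta$, there is at each time a point $z\in\RR^2$ with
\[
\|(\Phi-\Phi(z))g\|_2^2\lesssim\delta^4\int\min\{\delta|x_\perp-z|,1\}\,\rho\,dx_\perp\lesssim\delta^4(\cE+\delta).
\]
Thus $\cE_*=\sup_t\cE(t)$ satisfies
\[
\cE_*\lesssim\delta^2+T\delta^2\cE_*+T\delta^{5/2}\cE_*^{1/2}.
\]
As $T\leq\delta^{-8/5}$ and $\delta$ is small, we conclude that $\cE_*\lesssim\delta^{9/5}$. The continuity equation gives $|\dot d|\lesssim\delta\|w\|_2+\|e\|_2$, and $d(0)\lesssim\delta$ because $\int|y|R^2\,dy<\infty$. Therefore $d\lesssim\delta+T\delta^{19/10}\lesssim\delta^{3/10}$, which is (\ref{eq-d}).

Next we improve (\ref{eq-boot}). We have $|\pp|\lesssim1$, since $\theta\leq M$ and $T\delta^2\leq1$. By (\ref{eq-GN2}) applied to $\sqrt\rho$, the potential energy in $\cE$ is $O(\|\nabla_\perp g\|_2)$. So $\|\nabla_\perp g\|_2\lesssim1$. The anisotropic Sobolev inequality $\|g\|_6\lesssim\|\partial_1g\|_2^{1/3}\|\nabla_\perp g\|_2^{2/3}$ now gives $\|g\|_{18/5}^3\leq\|g\|_6^2\lesssim\|\partial_1g\|_2^{2/3}$. By (\ref{eq-hls}),
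\[
\frac d{dt}\|\partial_1g\|_2\leq\|(\partial_1V)g\|_2+\|\partial_1e\|_2\lesssim\|\partial_1g\|_2^{2/3}+\delta^2+\|Gg\|_2+\|e\|_{H^1}.
\]
Hence $\|\partial_1g\|_2\lesssim\delta^{-2}+T^3\lesssim\delta^{-5}$. In the original units, and with (\ref{eq-g2}), this says that
\[
\|\nabla\psi_k\|_2\lesssim\delta_k^{-5}r_k^{-1}\leq M_k^{-1-13\beta}.
\]
For large $k_0$ this is strictly better than (\ref{eq-boot}), for all $k$. By continuity we may take $\tau=1$.

We return to the original units. The formula for $\dot\pp$ shows that $N_k\ddot\xx_k=\int(\Phi_k)_\perp\rho_k\,dx_\perp$, up to an error of size $O(\delta_k^3M_kb_k^{-2})$ in $L^1(0,1)$. In the $j$th term of this integral we replace $\rho_j$ and $\rho_k$ by point masses at $\xx_j$ and $\xx_k$. This costs $O(M_jb_{j\wedge k}^{-2}(d_j+d_k))$. By (\ref{eq-sum}) and (\ref{eq-d}),
\[
\|\epsilon_k\|_{L^1}\lesssim\delta_k^{3/10}\frac{M_k}{N_kb_k^2}=B^{5+\beta}4^k\delta_k^{3/10}b_k .
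\]
Also $|\dot\xx_k(0)-(\theta_k,0)|\la M_k^{-14/15}/N_k\leq M_k^{16/15}$ by (\ref{eq-g2}). Both quantities are $o(b_k)$ as $k\to\infty$, so (\ref{eq-newton}) holds if $k_0$ is large.
\end{proof}

\subsubsection*{Step 5: The Chain of Deflections}

The next lemma concerns only ordinary differential equations.

\begin{lemma}\label{lem-chain}
Let $0<\beta\leq1/2$, and let $B$ be sufficiently large depending on $\beta$. Suppose that $\xx_k=(y_k,z_k)$, $k_0\leq k\leq n$, satisfy (\ref{eq-newton}) on $[0,1]$ with $\xx_k(0)=\xx_k^0$. Then for all these $k$
\[
\sup_t|\dot\xx_k(t)-(\theta_k,0)|\leq4v_k,\qquad\tfrac12b_{k-1}\leq z_k(t_{k-1})\leq2b_{k-1}.
\]
\end{lemma}

\begin{proof}
In this proof constants are absolute, and $o(1)$ refers to $B\to\infty$, uniformly in $k$ and $n$. Put $\eta=B^{-1-\beta}$. We have
\[
v_k/\theta_k=B^{\beta-2}\leq\eta,\qquad\theta_{k+1}/\theta_k=2\eta,\qquad b_{k+1}/b_k=\eta,\qquad M_{k+1}/N_k=v_kb_k\theta_k .
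\]

{\em Velocities.} As long as $|\dot\xx_k-(\theta_k,0)|\leq5v_k$ for all $k$, the difference $\dot y_j-\dot y_k$ has constant sign and modulus $(1+o(1))\theta_{j\wedge k}$. The $j$th term in (\ref{eq-newton}) therefore has $L^1$-norm at most
\[
\frac{M_j}{N_k}\int\frac{dt}{b_{j\wedge k}^2+(y_j-y_k)^2}\leq(\pi+o(1))\,v_k\,\frac{M_j}{M_{k+1}}\,\frac{b_k\theta_k}{b_{j\wedge k}\theta_{j\wedge k}}.
\]
For $j=k+1$ this is $(\pi+o(1))v_k$. The sum over $j\geq k+2$ is $O(v_k/B)$. The sum over $j<k$ is $O\big(v_kB\sum_{l\geq1}(2B^{-1-2\beta})^l\big)=O(B^{-2\beta}v_k)$. The first assertion follows by continuity. We have also shown that everything except the term $j=k+1$ changes $\dot\xx_k$ by only $o(v_k)$. In particular $z_n(t_{n-1})=(1+o(1))b_{n-1}$.

{\em The encounter.} We argue by downward induction. Let $k<n$, and suppose that $\zeta=z_{k+1}(t_k)/b_k\in[1/2,2]$. For $j>k$ and $t\leq2t_k$ we have
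\[
y_k-y_j=\theta_k(t-t_k)+O(\eta\theta_kt_k).
\]
So $y_k-y_j$ vanishes at a time $t_{kj}=t_k(1+O(\eta))$, and $y_k-y_j=(1+o(1))\theta_k(t-t_{kj})$. Let $\mathcal I$ be the interval $|t-t_{k,k+1}|\leq B^{-5/2}t_k$. At its endpoints $|y_k-y_{k+1}|=(1+o(1))B^{1/2}b_k$. We claim that
\begin{equation}\label{eq-aim}
z_{k+1}(t)-z_k(t)=(\zeta+o(1))b_k\qquad\mbox{for }t\in\mathcal I .
\end{equation}
First, $z_{k+1}(t)-z_{k+1}(t_k)=O(v_{k+1}\eta t_k)=O(\eta b_k)$. Second, we write $z_k(t)=t\dot z_k(0)+\int_0^t(t-t')\ddot z_k\,dt'$. The initial velocity and $\epsilon_k$ contribute at most $b_k/B$. A term $j>k$ contributes at most
\[
C\,\frac{M_j}{N_k}\int_0^{2t_k}\frac{|t-t_{kj}|+|t'-t_{kj}|}{b_k^2+\theta_k^2(t'-t_{kj})^2}\,dt'\lesssim\frac{M_j}{M_{k+1}}\,v_k\Big(|t-t_{kj}|+\frac{b_k}{\theta_k}\log B\Big).
\]
Recall that $v_kt_k=b_k/\eta$. For $j=k+1$ the last bound is $O(B^{\beta-3/2}b_k)$, and its sum over $j\geq k+2$ is $O(b_k/B)$. For $j<k$ we have $|y_j-y_k|\gtrsim\theta_jt_k$ on $[0,3t_k/2]$. These terms contribute at most
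\[
C\sum_{j<k}\frac{M_j}{N_k\theta_j^2}=C\,\frac{v_kb_k}{\theta_k}\,B\sum_{l\geq1}(4B^{-1-2\beta})^l=o(b_k).
\]
This proves (\ref{eq-aim}).

Outside $\mathcal I$, the term $j=k+1$ in (\ref{eq-newton}) has $L^1$-norm $O(B^{-1/2}v_k)$. Inside $\mathcal I$ we use (\ref{eq-aim}) and substitute $\xi=(y_k-y_{k+1})/b_k$. The change of $\dot z_k$ across $\mathcal I$ is then
\[
v_k\Big(\int_\RR\frac{\zeta\,d\xi}{(1+\zeta^2+\xi^2)^{3/2}}+o(1)\Big)=v_k\Big(\frac{2\zeta}{1+\zeta^2}+o(1)\Big).
\]
Since $t_{k-1}=2t_k$ and $v_kt_k=b_{k-1}$, we obtain
\[
\frac{z_k(t_{k-1})}{b_{k-1}}=\frac{2\zeta}{1+\zeta^2}+o(1).
\]
The map $\zeta\mapsto2\zeta/(1+\zeta^2)$ sends $[1/2,2]$ into $[4/5,1]$. This closes the induction.
\end{proof}

\subsubsection*{Step 6: Conclusion}

Consider the box $\mathcal B_k=\{x\in\Sigma_k:|x_2|,|x_3|\leq2\theta_kt_k\}$. It is symmetric in $x_3$, independent of $n$, and has volume $O(b_k^3)$. By Lemma \ref{lem-chain}, the points of $\Sigma_k$ with $|x_\perp-\xx_k(t_{k-1})|\leq b_k$ lie in $\mathcal B_k\cap\{x_3>0\}$. By (\ref{eq-g1}) and (\ref{eq-d}), they carry all but $O(\delta_k^{3/10})$ of the charge of $g_k(t_{k-1})$. On $\mathcal B_k$ we have $U=M_k^{1/2}e^{iN_kx_1}g_k+U^{\rm out}$. By (\ref{eq-out}) and H\"older's inequality, $\|U^{\rm out}\|_{L^2(\mathcal B_k)}\lesssim b_k^{4/7}=o(M_k^{1/2})$. So for $k_0$ large,
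\begin{equation}\label{eq-asym}
\int_{\mathcal B_k}\operatorname{sgn}(x_3)\,|u^n(t_{k-1},x+t_{k-1}e_1)|^2\,dx\geq\tfrac12M_k\qquad\mbox{whenever }k_0\leq k\leq n .
\end{equation}

It remains to let $n\to\infty$. By (\ref{eq-boot}) we have $\|u^n(t)\|_{H^{s'}}\lesssim\sum_kM_k^{1/2}N_k^{s'}\lesssim1$ on $[0,1]$. By the equation, $\partial_tu^n$ is bounded in $H^{-1}$. Let $\sigma_\ell(x)=\sigma(x/\ell)$, with the bump function $\sigma$ of Step 2. Since $\omega$ is Lipschitz continuous, $[A,\sigma_\ell]$ has norm $O(1/\ell)$ on $L^2$. Hence
\[
\|(1-\sigma_\ell)u^n(t)\|_2\leq\|(1-\sigma_\ell)u_0^n\|_2+C/\ell,
\]
which tends to $0$ as $\ell\to\infty$, uniformly in $n$ and $t$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence of $(u^n)$ converges in $C^0([0,1];H^s)$ to some $u^+$.

As $F:L^2\to H^{-1}$ is continuous, $u^+$ is a solution with datum $u_0$. It satisfies (\ref{eq-asym}) for every $k\geq k_0$, so $u^+(t_{k-1})$ is not even in $x_3$. The equation and $u_0$ are invariant under $x_3\mapsto-x_3$. Therefore $u^-(t,x)=u^+(t,x_1,x_2,-x_3)$ is a second solution with datum $u_0$. It is the limit of the reflected $u^n$, and it differs from $u^+$ at all times $t_{k-1}$. This proves Theorem \ref{th-ill}.

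\begin{appendix}

\section{Appendix}\label{sec-app}

\subsection{Strichartz Estimates on Cubes}\label{app-str}

We prove (\ref{eq-str}), following \cite{KT}. Let $\chi_\cc$ be a smooth bump function at scale $L$ that equals $1$ on $\cc$ and is supported in the doubled cube. We claim that
\begin{equation}\label{eq-disp}
\sup_x\Big|\int e^{i(x\cdot\xi-t|\xi|)}\chi_\cc(\xi)^2\,d\xi\Big|\lesssim\frac{L^3}{1+|t|L^2/\Lambda_\cc}.
\end{equation}
Suppose first that $\Lambda_\cc/L$ exceeds a large constant; here any $L>0$ is allowed. Rotate so that the center $\xi_\cc$ lies on the $\xi_1$-axis, and put $\xi=\xi_\cc+L\eta$. For fixed $\eta_1$, the phase is an affine function of $\eta_\perp$ minus $tL^2\Lambda_\cc^{-1}\phi(\eta_\perp)$. The Hessian of $\phi$ is comparable to the identity, and its higher derivatives are bounded. Stationary phase in the two variables $\eta_\perp$ gives (\ref{eq-disp}).

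If $\Lambda_\cc\lesssim L$, we decompose smoothly into annuli $|\xi|\sim2^j\lesssim L$, $j\in\mathbb Z$. We then split each annulus into boundedly many pieces of the first kind. The sum $\sum_{2^j\lesssim L}2^{3j}(1+|t|2^j)^{-1}$ is $O(L^3(1+|t|L)^{-1})$, as required.

By the $TT^*$ argument and Young's inequality in $t$, (\ref{eq-disp}) implies the first inequality in (\ref{eq-str}) for $u=e^{-it|D|}f$, with $\|P_\cc f\|_2$ on the right. The general case follows from Duhamel's formula and Minkowski's inequality, because $\|(A-|D|)P_\cc u\|_{L^1L^2}\leq m\|P_\cc u\|_X$. For the second inequality, evaluate the integral and use $\Lambda_\cc\gtrsim L$.

\subsection{Planar Ground States}\label{app-ground}

For real $f\in H^1(\RR^2)$ let
\[
\cH(f)=\frac12\|\nabla f\|_2^2-\frac12\mathcal D(f,f),\qquad\mathcal D(f,g)=\iint_{\RR^2\times\RR^2}\frac{f(x)^2g(y)^2}{|x-y|}\,dx\,dy .
\]
The HLS and Gagliardo--Nirenberg inequalities give
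\begin{equation}\label{eq-GN2}
\mathcal D(f,f)\lesssim\|f\|_{8/3}^4\lesssim\|f\|_2^3\|\nabla f\|_2 .
\end{equation}
By scaling, $\inf\{\cH(f):\|f\|_2^2=a\}=-e_0a^3$ with $0<e_0<\infty$. Part i) below is a quantitative form of Lions' subadditivity argument \cite{Li}. Part ii) is well known.

\begin{lemma}\label{lem-planar}
\begin{enumerate}
\item[i)] Let $\|f\|_2=1$ and $\cE=\cH(f)+e_0$. There is $z\in\RR^2$ such that
\[
\int\min\{|x-z|,\ell\}\,f^2\,dx\lesssim1+\ell\cE\qquad\mbox{for all }\ell\geq1 .
\]
\item[ii)] There is a radial $R\in H^2(\RR^2)$ with $R\geq0$, $\|R\|_2=1$, $\cH(R)=-e_0$ and $\int|x|R^2\,dx<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By (\ref{eq-GN2}) we have $\mathcal D(f,f)\lesssim1+\cE$. Choose smooth $\chi_\pm\geq0$ on $\RR$ with $\chi_+^2+\chi_-^2=1$, such that $\chi_+=0$ on $(-\infty,-1]$ and $\chi_+=1$ on $[1,\infty)$. For $\xi\in\RR$ let $f_\pm=\chi_\pm(x_1-\xi)f$ and $a(\xi)=\|f_+\|_2^2$. Then $\cH(f)=\cH(f_+)+\cH(f_-)-\Xi(\xi)$, where
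\[
\Xi(\xi)=\frac12\int(\chi_+'^2+\chi_-'^2)(x_1-\xi)\,f^2\,dx+\mathcal D(f_+,f_-).
\]
Since $a^3+(1-a)^3=1-3a(1-a)$, we get $3e_0\,a(1-a)\leq\cE+\Xi(\xi)$. Moreover,
\[
\int_\RR\Xi\,d\xi\lesssim1+\iint\frac{|x_1-y_1|+2}{|x-y|}f(x)^2f(y)^2\,dx\,dy\lesssim1+\cE .
\]
Choose $z_1$ as a median of $x_1$ with respect to $f^2dx$. For $\xi\geq z_1+1$ we have $a(\xi)\leq1/2$, and so
\[
\int_{x_1\geq\xi+1}f^2\,dx\leq a(\xi)\lesssim\cE+\Xi(\xi).
\]
Integration over $\xi\in[z_1+1,z_1+1+\ell]$ gives $\int\min\{(x_1-z_1)_+,\ell\}f^2\,dx\lesssim1+\ell\cE$. The other side and the variable $x_2$ are treated in the same way.

ii) By the rearrangement inequalities \cite{LL}, there is a minimizing sequence of symmetric-decreasing functions with norm $1$ in $L^2$. It is bounded in $H^1$ by (\ref{eq-GN2}). For such functions, the charge in a disc of given radius is largest when the disc is centered at $0$. So the sequence is tight by i), and a subsequence converges in $L^2\cap L^{8/3}$ to a minimizer $R$. Part i) with $\cE=0$ and $\ell\to\infty$ shows that $\int|x|R^2\,dx<\infty$. The potential $|x|^{-1}\ast R^2$ is bounded, so the Euler--Lagrange equation gives $R\in H^2$.
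\end{proof}

\end{appendix}

\end{document}
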